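\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{rem}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\qtr}{\mathfrak{qtr}}
\newcommand{\tr}{\mathfrak{tr}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{A solution of the Bartholdi--Enriquez--Etingof--Rains injectivity problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
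Let $\qtr_n$ be the Lie algebra defined by the classical Yang--Baxter equation on $n$ strands. We show that its natural map to the universal algebra of solutions of this equation is injective, which answers a question of Bartholdi, Enriquez, Etingof and Rains. Over any commutative ring, $U(\qtr_n)$ and its triangular analogue embed in the corresponding algebras of arrow diagrams. In characteristic zero, explicit $r$-matrices of $\gl_M$ detect all their elements. As an application, every finite type invariant of pure virtual braids with values in a field of characteristic zero comes from quantum $\gl_M$.
\end{abstract}

\section{Introduction}

Bartholdi, Enriquez, Etingof and Rains \cite{BEER} attached two families of graded Lie algebras, $\qtr_n$ and $\tr_n$, to the classical Yang--Baxter equation. They are to pure virtual and pure flat braids what the Drinfeld--Kohno Lie algebras are to pure braids. Every solution of the equation gives a representation of $\qtr_n$, and all these representations factor through one universal algebra. We answer the question, raised in \cite{BEER}, of whether the map to this algebra has a kernel.

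We first collect the definitions needed to state the question. The letter $\kappa$ denotes a commutative ring, and $[n]=\{1,\dots,n\}$. Statements of \cite{BEER} are numbered as in the corrected arXiv version.

\subsection{The Yang--Baxter Lie algebras}

\begin{Defn}\cite[\S1]{BEER}
Let $P$ be a finite set. The \emph{quasitriangular Lie algebra} $\qtr_P$ over $\kappa$ has generators $r_{pq}$, for distinct $p,q\in P$, and relations
\begin{equation}\label{cybe}
[r_{pq},r_{ps}]+[r_{pq},r_{qs}]+[r_{ps},r_{qs}]=0,\qquad [r_{pq},r_{p'q'}]=0,
\end{equation}
where different symbols denote different indices. The \emph{triangular Lie algebra} $\tr_P$ is its quotient by the relations $r_{pq}=-r_{qp}$.
\end{Defn}

We replace the subscript $[n]$ by $n$. The enveloping algebras are graded by $\deg r_{pq}=1$. If $A$ is an associative algebra and $r\in A\otimes A$ solves the classical Yang--Baxter equation, then placing $r$ in the factors $i,j$ defines a homomorphism
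\[
\rho_r:U(\qtr_n)\longrightarrow A^{\otimes n}.
\]
It factors through $U(\tr_n)$ when $r$ is skew-symmetric.

Let $L(n,k)$ and $S(n,k)$ be the Lah numbers and the Stirling numbers of the second kind. They equal $\delta_{k,0}$ for $n=0$, and
\begin{equation}\label{rec}
\begin{aligned}
L(n+1,k)&=L(n,k-1)+(n+k)L(n,k),\\
S(n+1,k)&=S(n,k-1)+kS(n,k).
\end{aligned}
\end{equation}
We will use the following theorem. Lee \cite{Lee} gave a second proof of the Koszul property on which it rests.

\begin{Theorem}\cite[Theorem~3.1]{BEER}\label{hilb}
Over $\Q$, the Hilbert series of $U(\qtr_n)$ and $U(\tr_n)$ are the reciprocals of $\sum_kL(n,k)(-u)^{n-k}$ and $\sum_kS(n,k)(-u)^{n-k}$, respectively.
\end{Theorem}

\subsection{Arrow diagrams and the universal algebra}

\begin{Defn}(cf. \cite{GPV,Po})
An \emph{arrow diagram} on $P$ consists of a directed line, called a strand, for each $p\in P$, and finitely many arrows whose tails and heads are distinct points of the strands. Both ends of an arrow may lie on the same strand. Only the order of the ends on each strand matters. The degree is the number of arrows.

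Take a diagram $D_0$ and three further points $1,2,3$ on its strands, not necessarily on different strands. Insert at these points each of the six words in
\[
[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}],
\]
where $r_{ab}$ is an arrow from $a$ to $b$. The resulting signed sum is a \emph{6T relation}. Let $\A_P$ be the $\kappa$-span of all diagrams modulo these relations. Let $\A_P^-$ be the quotient in which reversing an arrow changes the sign. Both are algebras under concatenation of strands.
\end{Defn}

Sending $r_{pq}$ to the arrow from $p$ to $q$ gives graded homomorphisms
\begin{equation}\label{alpha}
\alpha:U(\qtr_P)\longrightarrow\A_P,\qquad \alpha:U(\tr_P)\longrightarrow\A_P^-.
\end{equation}
Their injectivity is not formal, because a 6T relation can mix diagrams that come from words with diagrams that do not.

Enriquez \cite{En} constructed a $\Q$-algebra $U_n^{\rm univ}$ whose basis consists of the diagrams on $[n]$ in which, on every strand, the tails precede the heads. We need only two of its properties, both recalled in \cite[\S5]{BEER}. First, the one-arrow diagrams define a homomorphism
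\[
\zeta_n:U(\qtr_n)\longrightarrow U_n^{\rm univ}.
\]
Second, each solution $r\in A\otimes A$ gives a homomorphism ${\rm ev}_r:U_n^{\rm univ}\to A^{\otimes n}$ such that
\begin{equation}\label{ev}
{\rm ev}_r\circ\zeta_n=\rho_r.
\end{equation}

\subsection{The injectivity problem}

\begin{Question}\cite[Question~5.1]{BEER}\label{Q}
Is $\zeta_n:\qtr_n\to U_n^{\rm univ}$ injective?
\end{Question}

It is shown in \cite[\S5]{BEER}, using a result of Enriquez, that $\zeta_n$ is injective on the Drinfeld--Kohno subalgebra generated by the elements $r_{ij}+r_{ji}$. By \cite[Theorem~2.5]{BEER}, every $\rho_r$ kills the kernel of the map from $\qtr_n$ onto the graded Lie algebra of the pure virtual braid group. Lee \cite{Lee} proved that this kernel is zero by studying syzygies, but that does not decide whether $\zeta_n$ has a kernel. We know of no answer to Question~\ref{Q} in the literature.

For chord diagrams, the analogous problem was solved by Bar-Natan \cite{BN1,BN2}. Horizontal chord diagrams embed in the algebra of all chord diagrams on $n$ strands, and cabled $\gl_M$ weight systems detect them. We adopt his method of cabling the strands and reading off permutations. His proof also uses combing, which depends on the fact that the kernel of forgetting a strand is freely generated by the chords meeting that strand. The corresponding kernel in $\qtr_n$ needs further generators, and we use a different normal form.

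We prove that Question~\ref{Q} has a positive answer, and that $\zeta_n$ is injective on all of $U(\qtr_n)$ (Theorem~\ref{answer}). On the way we obtain two further results.
\begin{enumerate}
\item Both maps in \eqref{alpha} are injective over every commutative ring (Theorem~\ref{embed}).
\item In characteristic zero, the standard $r$-matrix of $\gl_M$ represents $U(\qtr_n)$ faithfully in degrees at most $d$ once $M\ge2d$. For large $M$, the divided difference operator does the same for $U(\tr_n)$ (Theorem~\ref{faithful}).
\end{enumerate}
As an application, we extend to pure virtual braids Bar-Natan's theorem \cite{BN2} that all finite type invariants of braids come from quantum $\gl_M$. Lee's theorem is also recovered.

Section~2 shows that every nonzero element has a cable with a nonzero forest part, and deduces (1). Section~3 proves (2) and answers Question~\ref{Q}. Section~4 treats virtual braids.

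\section{Cabling and forest diagrams}

In this section $\kappa$ is arbitrary. We treat the two cases together. The symbol $H_P$ stands for $U(\qtr_P)$ or $U(\tr_P)$, and $\A_P$ is read as $\A_P^-$ in the triangular case.

A word in the generators, or an arrow diagram, has a \emph{graph} with vertex set $P$ and one edge for each arrow. Loops and multiple edges count as cycles. The connected components form a partition of $P$, and all the defining relations of $H_P$ and $\A_P$ are homogeneous with respect to this partition. The graph is a forest exactly when the degree equals $|P|$ minus the number of components. So forests span a direct summand of each algebra, which we call its \emph{forest part}. The forest part of an element is its projection to this summand.

\begin{Lemma}\label{forest}
The map $\alpha$ restricts to an isomorphism between the forest parts of $H_P$ and $\A_P$.
\end{Lemma}

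\begin{proof}
Let $D$ be a diagram whose graph is a forest. Write $e\prec e'$ if the arrow $e$ precedes $e'$ on a common strand. This relation has no cycles. Indeed, in a shortest cycle each arrow meets its predecessor and its successor on different strands, so the cycle gives a closed trail in the graph.

Any total order extending $\prec$ gives a word with diagram $D$. Two such orders differ by interchanges of adjacent arrows with no common strand. Hence $D$ determines an element $\beta(D)\in H_P$.

Consider a 6T relation whose terms are forests. Its three marked points lie in three different components of $D_0$. Order the arrows of each of these components, together with its marked point, compatibly with the strands. Let $u$ be the product of the arrows preceding the marked points, and let $v$ be the product of the remaining arrows. Then $\beta$ sends the relation to $uCv$, where $C$ is the left side of the first relation in \eqref{cybe}. In the triangular case $\beta$ also respects reversal of arrows. Thus $\beta$ is well defined, and it is inverse to $\alpha$ on forest parts.
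\end{proof}

Let $c:P\to P_0$ be a map of finite sets. A \emph{lift} of a word or diagram on $P_0$ is obtained by moving each end of each arrow from its strand $i$ to a strand in $c^{-1}(i)$, keeping the order. Let $\Delta_c$ be the sum over all lifts. In the image of a 6T relation, the terms in which two ends inserted at the same point go to different strands cancel in pairs. The other terms form 6T relations. The same computation applies to \eqref{cybe}. We obtain the \emph{cabling} homomorphisms (cf. \cite[\S2]{BEER})
\[
\Delta_c:H_{P_0}\to H_P,\qquad \Delta_c:\A_{P_0}\to\A_P,\qquad \Delta_c\alpha=\alpha\Delta_c.
\]

Next we construct a basis of $H_P$. Fix a total order on $P$ and put $t_{pq}=r_{pq}+r_{qp}$.

\begin{Defn}\label{letters}
The \emph{letters} are the symbols $r_{pq}$ and $t_{pq}$ with $p<q$. In the triangular case only the $r_{pq}$ are used. Two letters are \emph{dependent} if
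\begin{enumerate}
\item they have the same larger index, or
\item one of them is $r_{qs}$ and the other has larger index $q$.
\end{enumerate}
Otherwise they are \emph{independent}. In particular, each letter is dependent on itself. Two words in the letters are \emph{equivalent} if they differ by interchanges of adjacent independent letters. Fix a total order on the letters. A word is \emph{normal} if it is lexicographically largest in its class, and $w^\natural$ denotes the normal word equivalent to $w$.
\end{Defn}

This is the lexicographic normal form of \cite{AK}. The sets of pairwise independent letters correspond to the monomial basis of the quadratic dual algebra found in \cite[\S4]{BEER}.

For a weakly increasing function $\omega:P\to\Z$, give a letter with indices $p,q$ the weight $\omega(p)+\omega(q)$. The weight $\omega(w)$ of a word is the sum of the weights of its letters.

\begin{Lemma}\label{straight}
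In $H_P$, every word $w$ in the letters equals $w^\natural$ plus an integral combination of normal words of weight at least $\omega(w)$. If $\omega(p)<\omega(q)$ for the indices $p<q$ of every letter of $w$, then these additional words may be taken to have weight greater than $\omega(w)$.
\end{Lemma}

\begin{proof}
Adding pairs of relations \eqref{cybe} gives
\[
[t_{pq},r_{ps}+r_{qs}]=0=[t_{pq},r_{sp}+r_{sq}].
\]
Letters with no common index commute. The other independent pairs are those on the left sides of the following identities, where $i<j<k$:
\begin{align*}
[r_{ij},r_{ik}]&=-[r_{ij},r_{jk}]-[r_{ik},r_{jk}],& [t_{ij},t_{ik}]&=[t_{ik},t_{jk}],\\
[t_{ij},r_{ik}]&=-[t_{ij},r_{jk}],& [r_{ij},t_{ik}]&=[t_{ik},t_{jk}-r_{jk}],\\
[r_{ij},t_{jk}]&=-[r_{ik},t_{jk}],& [t_{ij},t_{jk}]&=-[t_{ik},t_{jk}].
\end{align*}
In each case, the multiset of indices of a term on the right is obtained from that on the left by raising one index. In the first two rows $i$ is raised to $j$ or $k$, and in the last row $j$ is raised to $k$. So the weight does not decrease. It increases if $\omega$ separates the indices of both letters on the left.

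Consequently $w-w^\natural$ is a combination of words of weight at least $\omega(w)$, and of greater weight under the additional hypothesis. These words have greater weight than $w$ for any fixed strictly increasing function $\omega_0$. There are finitely many words of each degree, so downward induction on the $\omega_0$-weight finishes the proof.
\end{proof}

\begin{Prop}\label{basis}
The normal words form a $\kappa$-basis of $H_P$.
\end{Prop}

\begin{proof}
The letters generate $H_P$, so the normal words span it by Lemma~\ref{straight}. Take $P=[n]$. By the Cartier--Foata formula \cite{CF}, the generating series of equivalence classes of words is the reciprocal of $\sum_C(-u)^{|C|}$, where $C$ runs over the sets of pairwise independent letters.

Call an index \emph{free} for $C$ if it is not the larger index of a letter of $C$. If there are $k$ free indices, then $|C|=n-k$. To extend $C$ to $[n+1]$, we can leave $n+1$ free, add $r_{p,n+1}$ for one of the $k$ free indices $p$, or add $t_{p,n+1}$ for any $p\in[n]$. The last option is absent in the triangular case. By \eqref{rec}, the number of such sets $C$ is $L(n,k)$ or $S(n,k)$, respectively.

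Theorem~\ref{hilb} now shows that the normal words are a basis over $\Q$. They are therefore linearly independent over $\Z$, and so form a basis over $\Z$. Extending scalars gives the result over $\kappa$.
\end{proof}

For $c:P\to[n]$, we order $P$ so that $c$ is weakly increasing. Then $\Delta_c$ sends each letter $x_{ij}$ to the sum of the letters $x_{pq}$ of the same kind with $c(p)=i$ and $c(q)=j$. Thus we can speak of lifts of words in the letters, and of the projection to $[n]$ of such a lift.

\begin{Lemma}\label{lift}
Let $w$ be a normal word of degree $d$ on $[n]$. There are a map $c:P\to[n]$ and a lift $\tilde w$ of $w$ such that
\begin{enumerate}
\item the graph of $\tilde w$ is a forest;
\item every word equivalent to $\tilde w$, other than $\tilde w$ itself, projects to a word lexicographically smaller than $w$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $w=x_1\cdots x_d$. We lift the letters in turn, creating the elements of $P$ as needed. If no earlier letter is dependent on $x_s$, lift $x_s$ to two new strands. Otherwise let $\nu(s)<s$ be the last position whose letter is dependent on $x_s$. The dependence is caused by a common index, as in Definition~\ref{letters}. Lift this index of $x_s$ to the strand used for it by $\tilde x_{\nu(s)}$, and lift the other index to a new strand. Then $\tilde x_s$ and $\tilde x_{\nu(s)}$ are dependent. Each edge has an endpoint not used by earlier edges, which proves (1).

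A word equivalent to $\tilde w$ is a rearrangement in which $\tilde x_{\nu(s)}$ always precedes $\tilde x_s$. Suppose it first differs from $\tilde w$ at position $s$, where it has the letter $\tilde x_m$ with $m>s$. Then $\nu(m)<s$, or $\nu(m)$ is undefined. Hence $x_m$ is independent of $x_s,\dots,x_{m-1}$. In particular $x_m\ne x_s$, and $w$ is equivalent to a word beginning with $x_1\cdots x_{s-1}x_m$. Since $w$ is normal, $x_m<x_s$. This proves (2).
\end{proof}

\begin{Prop}\label{cable}
For every nonzero homogeneous $x\in H_n$ there is a map $c:P\to[n]$ such that $\Delta_c(x)$ has nonzero forest part.
\end{Prop}

\begin{proof}
Write $x=\sum a_vv$ in the basis of normal words. Use the weight $\omega(i)=i$ on $[n]$. Among the words with $a_v\neq0$ of least weight, let $w$ be the lexicographically smallest. Take $c$ and $\tilde w$ from Lemma~\ref{lift}, and use the weight function $c$ on $P$.

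A lift $\tilde v$ of $v$ has the same weight as $v$, and $c$ separates the indices of each of its letters. By Lemma~\ref{straight}, $\tilde v$ equals $\tilde v^\natural$ plus normal words of greater weight. The coefficient of $\tilde w^\natural$ in $\Delta_c(x)$ is therefore the sum of $a_v$ over the pairs $(v,\tilde v)$ in which $v$ has least weight and $\tilde v$ is equivalent to $\tilde w$. By Lemma~\ref{lift}(2) and the choice of $w$, only $(w,\tilde w)$ contributes. The coefficient is $a_w\ne0$, and $\tilde w^\natural$ is a basis element in the forest part.
\end{proof}

\begin{Theorem}\label{embed}
Over any commutative ring, the maps $U(\qtr_n)\to\A_n$ and $U(\tr_n)\to\A_n^-$ are injective.
\end{Theorem}

\begin{proof}
Let $x$ be homogeneous with $\alpha(x)=0$. Then $\alpha\Delta_c(x)=\Delta_c\alpha(x)=0$ for every $c$. By Lemma~\ref{forest}, the forest part of every $\Delta_c(x)$ vanishes. Hence $x=0$ by Proposition~\ref{cable}.
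\end{proof}

\section{An answer to Question~\ref{Q}}

From now on $\kappa$ is a field of characteristic zero. We use the following solutions of the classical Yang--Baxter equation in $\gl_M\otimes\gl_M$, where $\gl_M=\gl(V_M)$.

In the quasitriangular case, let $V_M=\kappa^M$ and
\[
r^{\rm st}=\sum_{a<b}E_{ab}\otimes E_{ba}+\frac12\sum_aE_{aa}\otimes E_{aa}.
\]
In the triangular case, let $V_M\subset\kappa[z]$ be the space of polynomials of degree less than $M$, and let
\[
(\partial f)(z_1,z_2)=\frac{f(z_1,z_2)-f(z_2,z_1)}{z_1-z_2}.
\]
The operator $\partial$ preserves $V_M\otimes V_M$ and is skew-symmetric. It satisfies
\[
\partial_{pq}\partial_{qs}+\partial_{qs}\partial_{sp}+\partial_{sp}\partial_{pq}=0
\]
for distinct $p,q,s$ \cite{FK}. The difference of two such identities is the classical Yang--Baxter equation. See \cite{GG,EH} for this $r$-matrix.

In either case $H_P$ acts on $V_M^{\otimes P}$. We first describe some coefficients of this action. A \emph{labelling} is an injective map $\lambda:P\to\Q$. For distinct $a,b\in\Q$ put
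\[
\gamma(a,b)=\begin{cases}1,&a>b,\\0,&a<b\end{cases}\quad\text{(quasitriangular case)},\qquad
\gamma(a,b)=\frac1{a-b}\quad\text{(triangular case)}.
\]

\begin{Defn}\label{tokens}
Let $w$ be a word in the generators $r_{pq}$. Place on each strand $p$ a \emph{token} named $p$, with label $\lambda(p)$. Read $w$ from right to left, and let each arrow exchange the tokens on its two strands. Let $\sigma(w)(p)$ be the token that ends on strand $p$. Put
\[
W_w(\lambda)=\prod_{e}\gamma(\lambda(a_e),\lambda(b_e)),
\]
where $e$ runs over the arrows, and $a_e,b_e$ are the tokens at the tail and the head of $e$ just before the exchange.

For $\sigma\in\Sym(P)$, let $|\sigma|$ be $|P|$ minus the number of cycles of $\sigma$. Put $\Phi_\sigma(w)=W_w$ if $w$ has degree $|\sigma|$ and $\sigma(w)=\sigma$. Otherwise put $\Phi_\sigma(w)=0$.
\end{Defn}

A product of fewer than $|\sigma|$ transpositions cannot equal $\sigma$. If a product of exactly $|\sigma|$ transpositions equals $\sigma$, then these transpositions form a forest whose components are the cycles of $\sigma$. For a word contributing to $\Phi_\sigma$, this applies to the graph of the word. It also applies to the graph with edges $\{a_e,b_e\}$, since $\sigma(w)$ is a product of the transpositions $(a_e\,b_e)$ as well. This \emph{token graph} is the dual forest of \cite{GY}.

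\begin{Lemma}\label{coef}
The map $\Phi_\sigma$ is well defined on $H_P$. Suppose $x\in H_P$ has degree at most $|\sigma|$ and $\Phi_\sigma(x)\neq0$. Then $x$ acts nontrivially on $V_M^{\otimes P}$. This holds for all $M\ge|P|$ in the quasitriangular case, and for all large $M$ in the triangular case.
\end{Lemma}

\begin{proof}
The relations of $H_P$ are homogeneous. So it is enough to identify $\Phi_\sigma$, on words of degree at most $|\sigma|$, with a coefficient of the action.

In the quasitriangular case only the relative order of the labels matters, so we may assume that $\lambda$ takes values in $[M]$. Let $v_\lambda\in V_M^{\otimes P}$ be the corresponding basis tensor. The diagonal part of $r^{\rm st}$ kills tensors with distinct labels. Hence $wv_\lambda=W_w(\lambda)v_{\lambda\circ\sigma(w)}$, and $\Phi_\sigma(w)(\lambda)$ is the coefficient of $v_{\lambda\circ\sigma}$.

In the triangular case, work in the skew group ring $\kappa(z_p:p\in P)\rtimes\Sym(P)$. It acts faithfully on rational functions. Every rational function has a symmetric denominator, so an element that kills all polynomials is zero. We have
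\[
\partial_{pq}=(z_p-z_q)^{-1}+(p\,q)\,(z_p-z_q)^{-1}.
\]
Expand $w$ and move the permutations to the left. The term that uses the transposition in every factor is $\sigma(w)^{-1}W_w(z)$. All other terms involve fewer than $|\sigma|$ transpositions. So the coefficient of $\sigma^{-1}$ is $\Phi_\sigma(w)$, viewed as a rational function.
\end{proof}

Let $B$ be a set with at least two elements. Let $\Lambda_B\subset H_B$ be the span of the Lie monomials in the generators whose graphs are spanning trees of $B$. We will show that the maps $\Phi_\sigma$ separate the elements of $\Lambda_B$.

For a set $E$, let $\Lie(E)\subset\Ass(E)$ be the multilinear parts of the free Lie and free associative algebras on $E$. Let $T$ be an oriented tree on $B$, and let $E_p$ be its set of edges at $p$. The free vector space on the diagrams with graph $T$ is $\bigotimes_p\Ass(E_p)$. It maps to $H_B$ by Lemma~\ref{forest}. Put
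\[
L_T=\bigotimes_{p\in B}\Lie(E_p).
\]

\begin{Defn}\label{standard}
In the quasitriangular case, $T$ is \emph{standard} if each vertex is a source or a sink. The \emph{type} of $T$ records which vertices are sources. Put $S_T=L_T$.

In the triangular case, fix a root $o\in B$. Then $T$ is \emph{standard} if $o$ is a leaf and all edges point towards $o$. For each such $T$ and each $p\ne o$, choose an ordering $e_1,\dots,e_k$ of the incoming edges at $p$, and let $e_0$ be the outgoing edge. Let $b_T\in L_T$ have the factor $\ad(e_1)\cdots\ad(e_k)(e_0)$ at $p$, and the unique edge as its factor at $o$. Put $S_T=\kappa b_T$. The \emph{depth} of any tree on $B$ is the sum of the distances of its vertices from $o$.

In both cases, $S_B$ is the formal direct sum of the spaces $S_T$ over all standard trees on $B$.
\end{Defn}

\begin{Lemma}\label{span}
The image of $S_B$ in $H_B$ contains $\Lambda_B$. In the triangular case, changing the orderings changes the image of each $b_T$ by a combination of elements $b_{T'}$ of greater depth.
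\end{Lemma}

\begin{proof}
A Lie monomial whose edges form a disconnected graph is zero, because edges in different components commute. Suppose a nonzero Lie monomial $[u,u']$ has graph $T$. Then the graphs of $u$ and $u'$ are subtrees with exactly one common vertex, and the commutator is taken in the tensor factor at that vertex. By induction, the monomial lies in the image of $L_T$. It remains to reduce each $L_T$.

Take a tensor product of Lie monomials in $L_T$. Suppose that its factor at $p$ contains a bracket $[e,e']$ of two edges, joining $p$ to $q$ and to $s$. Apply the 6T relation at the three places occupied by $[e,e']$ on $p$, by $e$ on $q$, and by $e'$ on $s$. The relation moves the bracket to $q$ or to $s$. So our tensor equals an element of $L_{T_1}+L_{T_2}$, where $T_1,T_2$ are obtained from $T$ by replacing one of $e,e'$ with an edge between $q$ and $s$.

Consider the quasitriangular case, and suppose $p$ has both incoming and outgoing edges. Modulo the brackets of an incoming edge with an outgoing edge, the free Lie algebra on $E_p$ is the direct sum of two free Lie algebras. This quotient has no multilinear part. Hence $\Lie(E_p)$ is spanned by monomials containing such a bracket. The relevant relation is
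\[
[r_{qp},r_{ps}]=-[r_{qp},r_{qs}]-[r_{qs},r_{ps}].
\]
Every edge of $T_1$ or $T_2$ is a directed path in $T$. Moreover, in each of $T_1,T_2$, one of the pairs $(p,s)$ and $(q,p)$ is no longer joined by a directed path. So the number of pairs joined by directed paths decreases, and the process ends with standard trees.

In the triangular case we may orient all edges towards $o$. Applying the 6T relation to two incoming edges $q\to p$ and $s\to p$ places $q$ below $s$, or $s$ below $q$. This increases the depth. If $o$ is not a leaf, every Lie monomial at $o$ contains a bracket of two incoming edges. At a vertex $p\neq o$, the monomials $\ad(e_1)\cdots\ad(e_k)(e_0)$, taken over all orderings, span $\Lie(E_p)$. Any two of them differ by monomials containing a bracket of two incoming edges. Both assertions follow by downward induction on the depth.
\end{proof}

We now describe how to remove a leaf. Suppose $|B|\ge3$ and $\ell\in B$. In the quasitriangular case fix a type, and in the triangular case assume $\ell\ne o$. Put $B'=B\setminus\{\ell\}$. Choose a permutation $\sigma'$ of $B'$ with one cycle, a labelling $\lambda'$ of $B'$, and $b\in B'$. Put $\sigma=(\ell\,b)\sigma'$.

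We define an operation $\Res$ on functions of the labellings $\lambda$ of $B$ that extend $\lambda'$. In the quasitriangular case, evaluate at $\lambda(\ell)=\lambda'(b)+\eta$ if $\ell$ is a source, and at $\lambda(\ell)=\lambda'(b)-\eta$ if $\ell$ is a sink. Here $\eta>0$ is smaller than all gaps between values of $\lambda'$. In the triangular case, take the residue at $\lambda(\ell)=\lambda'(b)$.

\begin{Lemma}\label{leaf}
Let $D$ be a diagram whose graph is a standard tree on $B$, of the fixed type in the quasitriangular case.
\begin{enumerate}
\item If $\ell$ is not a leaf, then $\Res\Phi_\sigma(D)=0$.
\item Suppose $\ell$ is a leaf with arrow $f$, and let $D'$ be obtained by deleting $\ell$ and $f$. If, in the process for $D'$, the token at the place where $f$ was attached is $b$, then $\Res\Phi_\sigma(D)=\Phi_{\sigma'}(D')(\lambda')$. Otherwise $\Res\Phi_\sigma(D)=0$.
\end{enumerate}
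\end{Lemma}

\begin{proof}
(1) We may assume $\sigma(D)=\sigma$. Strand $\ell$ then starts with token $\ell$, ends with token $b$, and carries another token in between. In the quasitriangular case, $W_D(\lambda)\ne0$ forces the labels on a source to decrease and those on a sink to increase. This is impossible, since no label lies between $\lambda(\ell)$ and $\lambda(b)$. In the triangular case, the token graph is a tree containing a path of length at least two from $\ell$ to $b$. So it has no edge $\{\ell,b\}$, and $W_D$ has no pole at $\lambda(\ell)=\lambda(b)$.

(2) We have $\sigma(D)=\sigma$ exactly when $f$ exchanges the tokens $\ell$ and $b$ and $\sigma(D')=\sigma'$. In that case the factor of $f$ in $W_D$ contributes $1$ to $\Res$. After this exchange, token $\ell$ plays the part of token $b$ in $D'$. So the other factors give $W_{D'}(\lambda')$.
\end{proof}

\begin{Prop}\label{indep}
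If $y\in S_B$ and $\Phi_\sigma(y)=0$ for all $\sigma\in\Sym(B)$, then $y=0$. Hence the maps $\Phi_\sigma$ separate the elements of $\Lambda_B$.
\end{Prop}

\begin{proof}
The second assertion follows from the first and Lemma~\ref{span}. We prove the first by induction on $|B|$, for all choices of root and orderings.

In the quasitriangular case, $\Phi_\sigma(D)(\lambda)\ne0$ implies that $\lambda(\sigma(p))<\lambda(p)$ for sources $p$, with the opposite inequality for sinks. So the pair $(\sigma,\lambda)$ determines the type, and we may assume that all trees in $y$ have the same type. If $|B|=2$, there is now just one tree in either case, and the assertion is clear.

Let $|B|\ge3$ and suppose $y\ne0$. We first choose a vertex $\ell$ such that the part $y^\ell$ of $y$ in which $\ell$ is a leaf is nonzero and has the form
\begin{equation}\label{theta}
y^\ell=\sum_{T'}\sum_{e\in T'}\theta_e(y_{T',e}),\qquad y_{T',e}\in S_{T'}.
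\end{equation}
Here $T'$ runs over standard trees on $B'$, and each edge $e$ has a specified endpoint $p(e)$. The map $\theta_e$ joins $\ell$ to $p(e)$ by a new arrow $f$, and substitutes $[f,e]$ for $e$ in the factor at $p(e)$.

In the quasitriangular case, take any leaf $\ell$ of a tree occurring in $y$. Let $p(e)$ be the head of $e$ if $\ell$ is a source, and the tail of $e$ if $\ell$ is a sink. At the neighbour of $\ell$, each Lie monomial contains a bracket $\pm[f,u]$ for some Lie monomial $u$. Since $\ad f$ is a derivation, we obtain \eqref{theta}.

In the triangular case, take a tree $T_0$ of least depth occurring in $y$, and a leaf $\ell\ne o$ of $T_0$. Fix orderings for the trees on $B'$. For each standard $T$ having $\ell$ as a leaf, use the orderings of $T-\ell$ and put $f$ last. By Lemma~\ref{span}, we can rewrite the image of $y$ in $H_B$ using these orderings without changing the coefficient of $T_0$. Replace $y$ by the result. Then \eqref{theta} holds, with $p(e)$ the tail of $e$.

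For $e\in T'$, let $B_e$ be the component of $T'-e$ containing $p(e)$. Let $D'$ be a diagram with graph $T'$ and $\sigma(D')=\sigma'$. Denote by $a^-$ and $a^+$ the tokens on $p(e)$ just before and just after the exchange at $e$. Lemma~\ref{leaf}(2) gives
\[
\Res\Phi_\sigma(\theta_eD')=(\delta_{b,a^+}-\delta_{b,a^-})\,\Phi_{\sigma'}(D')(\lambda').
\]
The arrow $e$ is the only one that moves tokens between $B_e$ and its complement. The set of tokens on $B_e$ starts as $B_e$ and ends as $\sigma'(B_e)$. Therefore
\[
\delta_{b,a^+}-\delta_{b,a^-}=\mathbf 1_{B_e}(\sigma'^{-1}(b))-\mathbf 1_{B_e}(b).
\]
For $v\in B'$ put
\[
g_v=\sum_{T'}\ \sum_{e\in T':\,v\in B_e}y_{T',e}\ \in S_{B'}.
\]
Combining the last two identities with Lemma~\ref{leaf}(1), we find
\[
0=\Res\Phi_\sigma(y)=\Phi_{\sigma'}\big(g_{\sigma'^{-1}(b)}-g_b\big)(\lambda').
\]
This holds for every $b$, and $\sigma'$ has one cycle. Hence $\Phi_{\sigma'}(g_v-g_{v'})=0$ for all $v,v'\in B'$. If $\sigma'$ has more than one cycle, the same equality holds for reasons of degree. By induction, $g_v=g_{v'}$.

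Finally, fix $T'$ and $e\in T'$. Let $v=p(e)$, and let $v'$ be the other endpoint of $e$. No other edge of $T'$ separates $v$ from $v'$, so the $T'$-component of $g_v-g_{v'}$ is $y_{T',e}$. Thus all $y_{T',e}$ vanish, contradicting $y^\ell\ne0$.
\end{proof}

\begin{Theorem}\label{faithful}
Let $\kappa$ be a field of characteristic zero, and let $d\ge1$.
\begin{enumerate}
\item If $M\ge2d$, then $\rho_{r^{\rm st}}:U(\qtr_n)\to U(\gl_M)^{\otimes n}$ is injective on elements of degree at most $d$.
\item For all large $M$, the map $\rho_\partial:U(\tr_n)\to U(\gl_M)^{\otimes n}$ is injective on elements of degree at most $d$.
\end{enumerate}
More precisely, in both cases a nonzero element of degree at most $d$ acts nontrivially on some $V_M^{\otimes m_1}\otimes\cdots\otimes V_M^{\otimes m_n}$ with $m_1+\dots+m_n\le2d$.
\end{Theorem}

\begin{proof}
For $c:P\to[n]$, $\sigma\in\Sym(P)$ and a labelling $\lambda$, define a linear form on $H_n$ by
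\[
\varphi_{c,\sigma,\lambda}(x)=\Phi_\sigma(\Delta_cx)(\lambda).
\]
It is homogeneous of degree $|\sigma|$. We claim that the common kernel $J$ of these forms is zero.

Let $\Delta$ be the usual coproduct of the enveloping algebra $H_n$. Take two triples $(c_i,\sigma_i,\lambda_i)$ on sets $P_i$, $i=1,2$. Since $\gamma$ is invariant under translation, we may assume that $\lambda_1$ and $\lambda_2$ have disjoint images. Then
\begin{equation}\label{conv}
(\varphi_{c_1,\sigma_1,\lambda_1}\otimes\varphi_{c_2,\sigma_2,\lambda_2})\circ\Delta
=\varphi_{c_1\sqcup c_2,\ \sigma_1\times\sigma_2,\ \lambda_1\sqcup\lambda_2}.
\end{equation}
Indeed, in a lift of a word that contributes to the right side, each arrow lies within a cycle of $\sigma_1\times\sigma_2$. So it lies in $P_1$ or in $P_2$. This splits the word into two subwords, as $\Delta$ does, and $W$ factors accordingly.

Suppose $J\ne0$, and choose a nonzero homogeneous $x\in J$ of least degree. This degree is positive, because $P=\emptyset$ gives the counit. In all lower degrees our forms span the dual space. By \eqref{conv}, $x$ is primitive. As $\kappa$ has characteristic zero, $x$ is a combination of Lie monomials.

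By Proposition~\ref{cable}, some $\Delta_c(x)$ has nonzero forest part. This part is a combination of Lie monomials, and the edges of each nonzero one form a single tree. Restrict $c$ to a suitable subset $B$. Then the spanning-tree component of $\Delta_{c|B}(x)$ is a nonzero element of $\Lambda_B$. Proposition~\ref{indep} gives $\sigma$ and $\lambda$ with $\varphi_{c|B,\sigma,\lambda}(x)\ne0$. This contradiction proves the claim.

Now let $x\neq0$ have degree $k\le d$. Applying the claim to its top component, we find $\varphi_{c,\sigma,\lambda}(x)\ne0$ with $|\sigma|=k$. A contributing lift has no arrow at a fixed point of $\sigma$, so we may delete these points. Then $|P|\le2k$. By Lemma~\ref{coef}, $\Delta_c(x)$ acts nontrivially on $V_M^{\otimes P}$. This is the action of $x$ on $\bigotimes_iV_M^{\otimes m_i}$, where $m_i=|c^{-1}(i)|$. This proves (1).

In the triangular case, the representations for $M$ are subrepresentations of those for $M+1$. Their common kernels in degrees at most $d$ form a decreasing chain of finite-dimensional spaces with zero intersection. So they vanish for all large $M$, which proves (2).
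\end{proof}

\begin{Theorem}\label{answer}
The homomorphism $\zeta_n:U(\qtr_n)\to U_n^{\rm univ}$ is injective for every $n$. In particular, Question~\ref{Q} has a positive answer.
\end{Theorem}

\begin{proof}
By \eqref{ev}, an element of $\ker\zeta_n$ is killed by $\rho_{r^{\rm st}}$ for every $M$. It is zero by Theorem~\ref{faithful}(1). The Lie algebra $\qtr_n$ embeds in $U(\qtr_n)$ by the Poincar\'e--Birkhoff--Witt theorem.
\end{proof}

\section{Finite type invariants of pure virtual braids}

We keep the assumption that $\kappa$ is a field of characteristic zero. The pure virtual braid group $G_n$ has generators $R_{ij}$, for distinct $i,j\in[n]$, and relations
\[
R_{ij}R_{ik}R_{jk}=R_{jk}R_{ik}R_{ij},\qquad R_{ij}R_{kl}=R_{kl}R_{ij},
\]
where different symbols denote different indices \cite{BEER,Lee}. Let $I$ be the augmentation ideal of $\kappa G_n$. A \emph{finite type invariant of order at most $d$} is a linear form on $\kappa G_n/I^{d+1}$. The assignment $r_{ij}\mapsto R_{ij}-1$ defines a surjective graded homomorphism
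\[
\phi:U(\qtr_n)\longrightarrow\gr\kappa G_n=\bigoplus_{k\ge0}I^k/I^{k+1}.
\]

The quantum group $U_h(\gl_M)$ has a universal $R$-matrix $\mathcal R$. With a suitable normalization of $h$, it satisfies $\mathcal R=1+hr^{\rm st}+O(h^2)$, and $V_M[[h]]$ is a module deforming $V_M$ (see \cite{CP}). For $\mathbf m=(m_1,\dots,m_n)$, let $R_{ij}$ act by $\mathcal R$ on the $i$th and $j$th factors of
\[
V_M[[h]]^{\otimes m_1}\otimes\cdots\otimes V_M[[h]]^{\otimes m_n}.
\]
The quantum Yang--Baxter equation shows that this is a representation $\tau_{\mathbf m}$ of $G_n$.

\begin{Theorem}\label{fti}
Let $d\ge1$ and $M\ge2d$. The finite type invariants of $G_n$ of order at most $d$ are spanned by the coefficients of $1,h,\dots,h^d$ in the matrix entries of the representations $\tau_{\mathbf m}$ with $m_1+\dots+m_n\le2d$.
\end{Theorem}

\begin{proof}
Each $\tau_{\mathbf m}$ sends $I^k$ to operators divisible by $h^k$. So the coefficients in question are invariants of order at most $d$. If $\xi\in I^k$ represents $\phi(x)$, with $x$ homogeneous of degree $k$, then
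\begin{equation}\label{lead}
\tau_{\mathbf m}(\xi)=h^k\rho_{r^{\rm st}}(x)+O(h^{k+1}).
\end{equation}
Suppose $\xi\notin I^{d+1}$. Choose $k\le d$ with $\xi\in I^k\setminus I^{k+1}$, and choose $x$ as above. Then $x\ne0$. By Theorem~\ref{faithful}, the leading term in \eqref{lead} is nonzero for some $\mathbf m$ with $\sum m_i\le2d$. Our coefficients therefore separate the points of the finite-dimensional space $\kappa G_n/I^{d+1}$, and so they span its dual.
\end{proof}

\begin{rem}
If $x$ is homogeneous and $\phi(x)=0$, we may take $\xi=0$ in \eqref{lead}. Theorem~\ref{faithful} then gives $x=0$. So $\phi$ is an isomorphism, which is Lee's theorem \cite{Lee}. This proof follows the route suggested by \cite[Theorem~2.5]{BEER}, with Theorem~\ref{faithful} supplying the required faithful family of $r$-matrices.
\end{rem}

\end{document}
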